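\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sM}{\mathscr M}
\newcommand{\sA}{\mathscr A}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\lc}{\lesssim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Lacunary maximal functions on $H^1$]
{A short proof of the Hardy space bound\\ for lacunary maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Seeger and Wright showed that the lacunary maximal operator of a measure maps
$H^1$ to $L^{1,\infty}$ if the support satisfies a dimension bound and the
measure has the matching $L^p$ regularity for one $p>1$. We give a shorter and
more elementary proof. It works with ordinary bounded atoms, and it needs
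neither a square-function decomposition of $H^1$ nor the $L^2$ boundedness of
the maximal operator.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a finite, possibly complex, Borel measure on $\R^d$ with compact
support $\Sigma$. For $t>0$ set
$\langle\mu_t,f\rangle=\langle\mu,f(t\,\cdot)\rangle$. Fix a lacunary set
$\Lambda\subset(0,\infty)$; this means that the ratios $t'/t$, for $t<t'$ in
$\Lambda$, are bounded below by a constant greater than $1$. The model case is
$\Lambda=\{2^k:k\in\Z\}$. This note concerns the maximal function
$$\sM f(x)=\sup_{t\in\Lambda}|\mu_t*f(x)|.$$

Any power decay of $\widehat\mu$ makes $\sM$ bounded on $L^p$ for $1<p<\infty$
\cite{duordf}. Recent preprints show how much can go wrong at $p=1$. The weak
type $(1,1)$ inequality fails for spherical measure \cite{lailiu}, and power
decay by itself does not even give a bound from the Hardy space $H^1$ to
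$L^{1,\infty}$ \cite{zhou}, \cite{chw}. A general sufficient condition for the
latter bound is the main theorem of Seeger and Wright \cite[Theorem 1.1]{sw}.
Our purpose is to simplify its proof.

\smallskip
{\it Notation:} Constants implicit in $\lc$ may depend on $\mu$, $\Lambda$, the
dimension and the exponents. A cube $Q$ has sidelength $\ell(Q)$, volume $|Q|$
and closed concentric triple $3Q$. We write $\sA f=\mu*f$, and $\mathcal N(\rho)$
for the least number of balls of radius $\rho$ that cover $\Sigma$. Choose
$\beta\in C_c^\infty((-1,1))$ with $\beta=1$ on $[-1/2,1/2]$. The operator
$P_0$ has Fourier multiplier $\beta(|\xi|)$, and $P_j$ has multiplier
$\beta(2^{-j}|\xi|)-\beta(2^{1-j}|\xi|)$ for $j\ge1$.

\subsection*{The $H^1\to L^{1,\infty}$ bound}

\begin{theorem}[Seeger--Wright]\label{main}
Let $0\le s<d$. Assume that
\begin{equation}\label{cover}
\mathcal N(\rho)\lc\rho^{-(d-s)},\qquad 0<\rho<1,
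\end{equation}
and that there is a $p>1$ for which
\begin{equation}\label{smooth}
\|P_j\sA\|_{L^p\to L^p}\lc 2^{-j(d-s)(1-1/p)},\qquad j\ge1.
\end{equation}
Then for all $f\in H^1(\R^d)$ and $\alpha>0$,
$$\meas\{x:\sM f(x)>\alpha\}\lc\alpha^{-1}\|f\|_{H^1}.$$
\end{theorem}

In the arXiv version of \cite{sw} the range is printed as $0<s\le d$. The value
$s=d$ has to be excluded: there the conclusion is false unless $\mu$ is a
multiple of $\delta_0$ (see \S\ref{degenerate}). The value $s=0$ is admissible.

The prototype of the theorem is Christ's result for spheres \cite{christ}.
Oberlin \cite{oberlin} and Heo \cite{heo} adapted his method to cases with
$p=2$, where \eqref{smooth} is a decay condition on $\widehat\mu$. These
arguments rest on an $L^2$ estimate outside an exceptional set.

The simplest proof of the general case known to us is that of \cite{sw}. It
starts from the square-function atomic decomposition of Chang and Fefferman
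\cite{cf}, in which every atom is itself a sum of oscillating pieces at all
finer scales. The maximal function is split into three terms. One of them
requires the $L^2$ boundedness of $\sM$, and another requires an additional
summation over the scales inside the atoms.

Our observation is that this inner structure is unnecessary. Condition
\eqref{smooth} lets us measure the input of $\sA$ in a space of negative
smoothness. In such a space, the bound for a function with mean zero on a cube
$Q$ comes from frequencies near $1/\ell(Q)$, however rough the function may be.
As a result, the $L^p$ bounds for ordinary atoms on distinct dyadic cubes can be
added in $\ell^p$ (Proposition \ref{sum}). We are then free to use
{\it bounded} atoms, and the trivial $L^\infty$ estimate takes the place of the
$L^2$ theory of $\sM$. Two terms remain, and each is estimated in a few lines.
Apart from the classical atomic description of $H^1$, the only tools are
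Plancherel's theorem, the Riesz--Thorin theorem and Schur's test.

We keep two ideas from the earlier proofs. One is to balance the size of an
atom against the volume swept out by its support. This goes back to
\cite{christ}, and our radius $r_Q$ is a variant of the number $2^{\tau(Q)}$ in
\cite{sw}. The other, from \cite{sw}, is to treat the large dilations in $L^p$
by means of the orthogonality inequality \eqref{orth}. In the language of Besov
spaces, Proposition \ref{sum} combines the embedding $B^0_{p,p}\subset L^p$,
$p\le2$, with an atomic synthesis estimate of the kind found in Frazier and
Jawerth \cite{fj}. We prove it directly.

\smallskip
{\it Examples.} The theorem applies with $s=1$ to smooth densities on
hypersurfaces whose Gaussian curvature vanishes at most to finite order
\cite{sost}. It applies with $s=d-1$ to smooth densities on curves of finite
type; the required regularity is due to Pramanik and Seeger \cite{ps} in $\R^3$,
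to Beltran, Guo, Hickman and Seeger \cite{bghs} in $\R^4$, and to Ko, Lee and Oh
\cite{klo} in higher dimensions. See \cite[\S2]{rs} for a survey, which also
records the nonisotropic problem for the moment curve. Our argument does not
address that problem.

\smallskip
{\it This paper.} Theorem \ref{main} is proved in \S\ref{proof}. The case $s=d$
is settled in \S\ref{degenerate}.

\section{Proof of Theorem \ref{main}}\label{proof}

Put $a=d-s>0$. The operators $P_j\sA$ are uniformly bounded on $L^1$, so by
interpolation \eqref{smooth} remains true when $p$ is moved closer to $1$. We
may therefore assume that
$$1<p\le2,\qquad 0<\sigma:=a(1-1/p)<1.$$

\smallskip
{\it Atoms.} We use the theorem of Coifman and Latter
\cite[ch.\ III, \S2]{stein}. It states that each $f\in H^1$ is a sum
$\sum_\nu c_\nu g_\nu$ with $\sum_\nu|c_\nu|\lc\|f\|_{H^1}$, where $g_\nu$ is
supported in a cube $R_\nu$, has integral zero, and satisfies
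$|g_\nu|\le|R_\nu|^{-1}$. Assign to $\nu$ the dyadic cube $Q$ that contains the
center of $R_\nu$ and has $\ell(R_\nu)\le\ell(Q)<2\ell(R_\nu)$. Let $b_Q$ be the
sum of the terms assigned to $Q$. Then $f=\sum_Qb_Q$, with one term for each
dyadic cube, and
\begin{equation}\label{atoms}
\operatorname{supp}b_Q\subset3Q,\qquad\int b_Q=0.
\end{equation}
The heights $h_Q=\|b_Q\|_\infty$ satisfy $\sum_Qh_Q|Q|\lc\|f\|_{H^1}$.

Hypothesis \eqref{smooth} enters only through the following inequality.

\begin{proposition}\label{sum}
Let $\{b_Q\}$ be a finite family of $L^p$ functions, indexed by distinct dyadic
cubes and satisfying \eqref{atoms}. Then for all $t>0$,
$$\Big\|\mu_t*\sum_Qb_Q\Big\|_p^p\lc
\sum_Q\Big(\frac{\ell(Q)}t\Big)^{a(p-1)}\|b_Q\|_p^p.$$
\end{proposition}

We first deduce the theorem.

\smallskip
{\it The weak type estimate.} By homogeneity it is enough to show that
\begin{equation}\label{goal}
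\meas\{\sM f>2\}\lc\sum_Qh_Q|Q|.
\end{equation}
The series $\sum_Q\mu_t*b_Q$ converges absolutely a.e.\ to $\mu_t*f$, and
$\Lambda$ is countable. By Fatou's lemma we may thus assume that only finitely
many $b_Q$ are nonzero.

Set $r_Q=(1+h_Q)^{1/a}\ell(Q)$. With $t$ ranging over $\Lambda$, we have
$\sM f\le I+II$, where
$$I=\sum_Q\sup_{t\le r_Q}|\mu_t*b_Q|,\qquad
II=\Big(\sum_t\Big|\mu_t*\sum_{Q:\,r_Q<t}b_Q\Big|^p\Big)^{1/p}.$$
Hence the left side of \eqref{goal} is at most $\int\min(1,I)+\int II^p$.

The term of $I$ indexed by $Q$ is $O(h_Q)$ and vanishes outside
$$E_Q=\bigcup_{t\le r_Q}(3Q+t\Sigma).$$
The sets with $t\le\ell(Q)$ all lie in a fixed dilate of $Q$. If $t>\ell(Q)$,
then by \eqref{cover} we can cover $t\Sigma$ by $O((t/\ell(Q))^a)$ balls of
radius $\ell(Q)$, so $3Q+t\Sigma$ has measure $O((t/\ell(Q))^a|Q|)$. Summing
over the lacunary values $t\le r_Q$ gives $\meas(E_Q)\lc(1+h_Q)|Q|$. Since
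$u\mapsto\min(1,u)$ is subadditive on $[0,\infty)$,
$$\int\min(1,I)\lc\sum_Q\min(1,h_Q)(1+h_Q)|Q|\le2\sum_Qh_Q|Q|.$$

For $II$ we apply Proposition \ref{sum} to each $t$ and use lacunarity again:
$$\int II^p\lc\sum_Qh_Q^p|Q|\sum_{t>r_Q}\Big(\frac{\ell(Q)}t\Big)^{a(p-1)}
\lc\sum_Q\frac{h_Q^p|Q|}{(1+h_Q)^{p-1}}\le\sum_Qh_Q|Q|.$$
This proves \eqref{goal}.\qed

\begin{proof}[Proof of Proposition \ref{sum}]
Replacing $b_Q$ by $b_Q(t\,\cdot)$, we may take $t=1$. The cubes now belong to a
dilate of the dyadic grid, so their sidelengths $\ell$ still lie in a geometric
progression of ratio $2$. Write $F=\sum_Qb_Q$.

Let $\widetilde P_j=P_{j-1}+P_j+P_{j+1}$, with $P_{-1}=0$, so that
$\widetilde P_jP_j=P_j$. The inequality
\begin{equation}\label{orth}
\Big\|\sum_{j\ge0}\widetilde P_ju_j\Big\|_q^q\lc\sum_{j\ge0}\|u_j\|_q^q
\end{equation}
holds for $q=1$ by the triangle inequality and for $q=2$ by Plancherel's
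theorem. By interpolation it holds for $q=p$. Take
$u_j=\widetilde P_j\sA P_jF$, for which $\sum_j\widetilde P_ju_j=\mu*F$. Since
$\|\widetilde P_j\sA\|_{L^p\to L^p}\lc2^{-j\sigma}$ for $j\ge0$ by
\eqref{smooth}, we get
\begin{equation}\label{besov}
\|\mu*F\|_p^p\lc\sum_{j\ge0}\big(2^{-j\sigma}\|P_jF\|_p\big)^p.
\end{equation}

The kernel $K_j$ of $P_j$ satisfies $|K_j|+2^{-j}|\nabla K_j|\lc\Phi_j$, where
$\Phi_j(x)=2^{jd}(1+2^j|x|)^{-d-1}$. It follows that
\begin{equation}\label{cancel}
|P_jb_Q|\lc\min(1,2^j\ell(Q))\;\Phi_j*|b_Q|.
\end{equation}
This is clear if $2^j\ell(Q)\ge1$. Otherwise let $y_Q$ be the center of $Q$. As
$\int b_Q=0$, we may replace $K_j(x-y)$ in the convolution by
$K_j(x-y)-K_j(x-y_Q)$. By the mean value theorem this difference is
$O(2^j\ell(Q)\Phi_j(x-y))$ for $y\in3Q$.

For cubes of a fixed sidelength the triples $3Q$ have bounded overlap, and
$\|\Phi_j\|_1\lc1$. Thus \eqref{cancel} yields
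$$2^{-j\sigma}\|P_jF\|_p\lc\sum_\ell w(2^j\ell)\,B_\ell,$$
where
$$w(r)=\min(r^{-\sigma},r^{1-\sigma}),\qquad
B_\ell=\ell^\sigma\Big(\sum_{\ell(Q)=\ell}\|b_Q\|_p^p\Big)^{1/p}.$$
Because $0<\sigma<1$, the matrix $(w(2^j\ell))_{j,\ell}$ has uniformly bounded
row and column sums. By Schur's test the right side of \eqref{besov} is
$\lc\sum_\ell B_\ell^p$. This is the assertion, since $\sigma p=a(p-1)$.
\end{proof}

\section{The case $s=d$}\label{degenerate}

When $s=d$, condition \eqref{cover} says that $\Sigma$ is finite, and
\eqref{smooth} holds automatically. If $\mu=c\,\delta_0$, then
$\sM f=|c||f|$ and the weak type bound is trivial. Suppose instead that
$\mu(\{y\})=c\ne0$ for some $y\ne0$, and let $\Lambda=\{2^k:k\in\Z\}$. Choose
$f\in H^1$ equal to $1$ on one half of a unit cube $Q$, to $-1$ on the other
half, and to $0$ elsewhere. For large $t$ the cubes $Q+tz$, $z\in\Sigma$, are
disjoint, so $|\mu_t*f|=|c|$ on $Q+ty$. These cubes tend to infinity with $t$.
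Hence $\{\sM f>|c|/2\}$ has infinite measure, and $\sM f\notin L^{1,\infty}$.

\begin{thebibliography}{99}

\bibitem{bghs} D. Beltran, S. Guo, J. Hickman, A. Seeger,
\emph{Sobolev improving for averages over curves in $\R^4$.}
Adv. Math. 393 (2021), 108089.

\bibitem{chw} X. Cen, G. Hong, X. Wu,
\emph{Disproof of Wright's Problems 14 and 15 on lacunary maximal functions.}
arXiv:2610.23563.

\bibitem{cf} S.-Y. A. Chang, R. Fefferman,
\emph{A continuous version of duality of $H^1$ with $BMO$ on the bidisc.}
Ann. of Math. 112 (1980), 179--201.

\bibitem{christ} M. Christ,
\emph{Weak type $(1,1)$ bounds for rough operators.}
Ann. of Math. 128 (1988), 19--42.

\bibitem{duordf} J. Duoandikoetxea, J. L. Rubio de Francia,
\emph{Maximal and singular integral operators via Fourier transform estimates.}
Invent. Math. 84 (1986), 541--561.

\bibitem{fj} M. Frazier, B. Jawerth,
\emph{Decomposition of Besov spaces.}
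Indiana Univ. Math. J. 34 (1985), 777--799.

\bibitem{heo} Y. Heo,
\emph{An endpoint estimate for some maximal operators associated to
submanifolds of low codimension.} Pacific J. Math. 201 (2001), 323--338.

\bibitem{klo} H. Ko, S. Lee, S. Oh,
\emph{Sharp smoothing properties of averages over curves.}
Forum Math. Pi 11 (2023), e4.

\bibitem{lailiu} X. Lai, S. Liu,
\emph{Failure of weak type $(1,1)$ for the lacunary spherical maximal operator.}
arXiv:2612.26394.

\bibitem{oberlin} D. M. Oberlin,
\emph{An endpoint estimate for some maximal operators.}
Rev. Mat. Iberoamericana 12 (1996), 641--652.

\bibitem{ps} M. Pramanik, A. Seeger,
\emph{$L^p$ regularity of averages over curves and bounds for associated
maximal operators.} Amer. J. Math. 129 (2007), 61--103.

\bibitem{rs} J. Roos, A. Seeger,
\emph{Problems on spherical maximal functions.} arXiv:2511.11283.

\bibitem{sw} A. Seeger, J. Wright,
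\emph{Problems on averages and lacunary maximal functions.}
Marcinkiewicz Centenary Volume, Banach Center Publ. 95 (2011), 235--250;
arXiv:1007.4731.

\bibitem{sost} C. D. Sogge, E. M. Stein,
\emph{Averages over hypersurfaces. Smoothness of generalized Radon transforms.}
J. Analyse Math. 54 (1990), 165--188.

\bibitem{stein} E. M. Stein,
\emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory
integrals.} Princeton University Press, Princeton, NJ, 1993.

\bibitem{zhou} X. Zhou,
\emph{Fourier decay and endpoint estimates for lacunary maximal operators.}
arXiv:2610.21197.

\end{thebibliography}

\end{document}
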